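\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), leftmargin=2pc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DKV}{\mathcal{D}^{\mathrm{KV}}}
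\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\proofsection}[1]{\medskip\noindent\underline{#1:}\ }

\begin{document}
\title{Koll\'ar Valuations of Hypersurface Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n\geq 3$, which log canonical places of the cusp $x_1\cdots x_n+\sum x_i^{p_i}$ are Koll\'ar valuations. They form an infinite tree of simplices related by mutation. It follows that the local closedness conjecture of Liu and Xu fails at a smooth point of a threefold, the smallest possible dimension, and that in dimension $n$ it cannot be repaired by allowing unions of $n-2$ locally closed sets.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A quasi-monomial valuation centred at a klt singularity is a \emph{Koll\'ar valuation} if its associated graded ring is finitely generated and klt. The divisorial examples are the exceptional divisors of plt blow-ups \cite{Xu14,LX20}. Those of higher rank are central to the local theory of K-stability: Xu--Zhuang \cite{XZ25} proved that the minimiser of the normalised volume is a Koll\'ar valuation. Every Koll\'ar valuation is a log canonical place of some $\QQ$-complement, so it is natural to fix a complement and ask for the locus $\DKV$ of Koll\'ar valuations in its dual complex. See \cite[\S4]{XZ26} for a discussion of this problem.

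Liu--Xu--Zhuang \cite[\S6]{LXZ22} computed the analogous locus for a nodal cubic in $\PP^2$. Liu--Xu \cite{LiuXu} proved that $\DKV$ is path connected, and described it when the dual complex has dimension one, which covers surface singularities. Their \emph{local closedness conjecture} \cite[Conjecture~1.8(1)]{LiuXu} predicts that the dual complex has a rational triangulation such that $\DKV$ is open in each open simplex. Y.~Liu \cite{Liu26} recently disproved this, using the automorphisms of an affine log Calabi--Yau variety and then passing to the cone over a compactification. The last step raises the dimension, and to our knowledge the case of threefold singularities has remained open.

We study a smooth point $o\in\CC^n$, $n\geq3$, with the complement
\[
x_1\cdots x_n+x_1^{p_1}+\cdots+x_n^{p_n}=0,\qquad \sum 1/p_i<1.
\]
For $n=3$ these are the cusps $T_{p,q,r}$. The dual complex is a sphere of dimension $n-1$, and \textbf{Theorem~\ref{thm:classification}} determines $\DKV$ exactly: it is a union of closed simplices indexed by the $n$-regular tree. We also compute the graded rings. Those in the interior of a simplex are toric, and are given by a solution of the equation of Markov--Hurwitz type
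\[
\sum_{i=1}^n \frac{a_i^2-1}{p_i}=a_1\cdots a_n-1.
\]

From this we deduce \textbf{Theorem~\ref{thm:not_closed}}: every triangulation of the dual complex has an open simplex in which $\DKV$ is not a union of fewer than $n-1$ locally closed sets. The same holds for a complement whose only log canonical centre is $o$. Taking $n=3$ settles the conjecture for threefolds in the negative. Letting $n$ grow shows that no fixed number of locally closed pieces can be used in its place.

The simplices are built by mutating coordinates, and their construction uses no automorphisms. Our mutations are algebraic mutations in the sense of Akhtar--Coates--Galkin--Kasprzyk \cite{ACGK}, with exchange relations of the form studied by Lam--Pylyavskyy \cite{LP16}. We handle them as blow-ups, following Gross--Hacking--Keel \cite{GHK}. For $n=3$ the resulting picture resembles the Markov tree of toric degenerations of $\PP^2$ \cite{HP10} and the chamber decomposition described in \cite{Prince20}.

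\section{Valuations and dual complexes}
\label{sec:valuations}

This section sets up notation and records the results on valuations which we need. Throughout, $R=\CC[x_1,\ldots,x_n]$, $X=\Spec R$, and $\fm$ is the ideal of the origin $o$. All pairs are considered in a neighbourhood of $o$. For a real valuation $v$ we write $A_X(v)$ for its log discrepancy, $\gr_vR$ for the associated graded ring, and $\ini_v(g)\in\gr_vR$ for the initial form of $g\in R$.

\begin{dfn}
A quasi-monomial valuation $v$ centred at $o$ is a \emph{Koll\'ar valuation} if $\gr_vR$ is finitely generated and $\Spec\gr_vR$ is klt. A prime divisor $E$ over $o$ is a \emph{Koll\'ar component} if there is a projective birational morphism $Y\to X$ with exceptional locus $E$, such that $-E$ is relatively ample and $(Y,E)$ is plt.
\end{dfn}

A \emph{$\QQ$-complement} is an effective $\QQ$-divisor $D$ such that $(X,D)$ is log canonical (lc) and $o$ is an lc centre. Let $\cL(X,D)$ be the set of \emph{lc places}, that is, of quasi-monomial valuations with $A_X(v)=v(D)$. On any log resolution it is the union of the cones of monomial valuations spanned by divisors of log discrepancy zero. The \emph{dual complex} $\cD(X,D)$ is the slice $A_X=1$, and $\DKV(X,D)$ is the set of Koll\'ar valuations in it. Triangulations of $\cD(X,D)$ are finite and piecewise linear.

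\begin{thm}[{\cite[Theorem~4.1]{XZ25}, \cite[proof of Lemma~1]{Xu14}}]
\label{thm:components}
Let $E$ be a prime divisor over $o$.
\begin{enumerate}
\item $\ord_E$ is a Koll\'ar valuation if and only if $E$ is a Koll\'ar component.
\item Suppose that $\Gamma$ is an effective $\QQ$-divisor, $\fa$ is an ideal, $c\in\QQ_{\geq0}$, and $(X,\Gamma+\fa^c)$ is lc with $E$ as its only divisor of log discrepancy zero. Then $E$ is a Koll\'ar component.
\end{enumerate}
\end{thm}

The \emph{rational envelope} of a point in a rational cone is the smallest rational subspace containing it.

\begin{thm}[{\cite[Lemma~2.10 and its proof]{LX18}}]
\label{thm:perturb}
Let $v$ be a quasi-monomial valuation centred at $o$, and suppose that the initial forms of $g_1,\ldots,g_r\in\fm$ generate $\gr_vR$. For every $w$ close enough to $v$ in its rational envelope, the initial forms of the same elements generate $\gr_wR$, and $\gr_wR\cong\gr_vR$.
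\end{thm}

The next lemma is our only means of showing that a valuation is not Koll\'ar.

\begin{lem}
\label{lem:domination}
Let $v\in\cL(X,D)$ be a Koll\'ar valuation, and suppose that the initial forms of $g_1,\ldots,g_r\in\fm$ generate $\gr_vR$. If $v'\in\cL(X,D)$ satisfies $A_X(v')=A_X(v)$ and $v'(g_j)\geq v(g_j)$ for all $j$, then $v'=v$.
\end{lem}

\begin{proof}
Suppose that $v'\neq v$. On a log resolution of $D$ and the $g_j$, the hypotheses on $v'$ are rational linear conditions on the pair $(v,v')$. Replace this pair by a nearby rational point of its rational envelope. By Theorems~\ref{thm:components} and~\ref{thm:perturb} we may then assume, after scaling, that $v'$ is divisorial and that $v=\ord_E$ for a Koll\'ar component $E\subset Y$.

Each valuation ideal $\fa_k=\{g: v(g)\geq k\}$ is generated at $o$ by monomials in the $g_j$, so $v'(\fa_k)\geq k$. For sufficiently divisible $k$ we have $\fa_k\cO_Y=\cO_Y(-kE)$, and hence $v'(E)\geq1$. Now
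\[
A_X(E)=A_X(v')=A_{Y,E}(v')+A_X(E)\,v'(E),
\]
so $A_{Y,E}(v')=0$ and $v'(E)=1$. As $(Y,E)$ is plt this gives $v'=v$, a contradiction.
\end{proof}

From now on we fix $n\geq3$ and positive integers $p_1,\ldots,p_n$ with $\varepsilon:=1-\sum1/p_i>0$, and put
\[
f:=x_1\cdots x_n+\sum_{i=1}^n x_i^{p_i},\qquad D:=\{f=0\},\qquad \cL:=\cL(X,D).
\]

\begin{pro}
\label{pro:lc_places}
The pair $(X,D)$ is lc, with lc centres $o$ and $D$. The map
\[
v\mapsto(\ell,w_1,\ldots,w_n):=(v(f),v(x_1),\ldots,v(x_n))
\]
is a rational piecewise linear homeomorphism from $\cL$ onto the subset of $\RR^{n+1}$ defined by
\[
w_1+\cdots+w_n=\min(\ell,p_1w_1,\ldots,p_nw_n).
\]
For $v\in\cL$, the initial forms of $f,x_1,\ldots,x_n$ generate a field of transcendence degree $n$.
\end{pro}

\begin{proof}
The exponents of $f$ on any compact face of its Newton polyhedron are linearly independent, so $f$ is Newton non-degenerate. It contains a pure power of each variable, so $D$ has an isolated singularity and is normal at $o$. A regular refinement of the normal fan gives a toric log resolution \cite{Varchenko}. Let $\widetilde D$ be the strict transform of $D$, and write $|w|=\sum w_i$.

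The toric divisor with weights $w$ has log discrepancy $|w|-\min(|w|,p_1w_1,\ldots,p_nw_n)$ with respect to $(X,D)$. This is non-negative, and it vanishes exactly on the cone $\sigma=\{w: p_iw_i\geq|w|\text{ for all }i\}$. The non-zero points of $\sigma$ have positive coordinates. This proves the first statement.

Let $\tau\subset\sigma$ be a non-zero cone of the fan. On the corresponding orbit, $\widetilde D$ is cut out by $x_1\cdots x_n+\sum_{i\in I}x_i^{p_i}$, where $I$ is the set of $i$ such that $p_iw_i=|w|$ on $\tau$. This locus is empty if $I=\varnothing$. Otherwise it is irreducible: some $j$ lies outside $I$ because $\varepsilon>0$, and the equation can be solved for $x_j$. So $\cL$ consists of $\sigma$, on which $\ell=|w|$, together with one cone spanned by $\tau$ and $\widetilde D$ for each $\tau\subset\partial\sigma$. On the latter, $\ell-|w|$ is the weight of $\widetilde D$. This gives the second statement.

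Finally, the function fields of these strata and the local equations of the divisors through them are generated by Laurent monomials in $f$ and the $x_i$. Hence the initial forms of $f$ and the $x_i$ generate $\Frac(\gr_vR)$, which has transcendence degree $n$ as $v$ is quasi-monomial.
\end{proof}

\section{Mutations of Coordinates}
\label{sec:mutations}

Proposition~\ref{pro:lc_places} presents $\cL$ as the boundary of a simplicial cone. We now produce infinitely many presentations of the same shape. To do so we homogenise, setting
\[
B:=\CC[x_0,x_1,\ldots,x_n],\qquad t:=x_0x_1\cdots x_n+\sum_{i=1}^n x_i^{p_i}.
\]
We grade $B$ by $\deg x_0=\varepsilon$ and $\deg x_i=1/p_i$, so that $\deg t=1$. The word \emph{homogeneous} always refers to this grading. We use the same letter for an element of $B$ and its image in $R=B/(x_0-1)$; the image of $t$ is $f$. A polynomial in a given list of variables is \emph{full} if it contains a pure power of each of them.

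\begin{dfn}
\label{def:seed}
A \emph{seed} is a tuple $(u_1,\ldots,u_n)$ of pairwise non-associate homogeneous primes of $B$, with $\deg u_i=a_i/p_i$ for positive integers $a_i$, such that:
\begin{enumerate}
\item the $a_i$ are pairwise coprime, and $\gcd(a_i,p_i)=1$;
\item $B[(u_1\cdots u_n)^{-1}]=\CC[t,u_1^{\pm1},\ldots,u_n^{\pm1}]$, and
\[
dx_0\wedge\cdots\wedge dx_n=\pm\,dt\wedge d\log u_1\wedge\cdots\wedge d\log u_n;
\]
\item $\Phi:=x_0u_1^{a_1}\cdots u_n^{a_n}$ is a full polynomial in $t,u_1,\ldots,u_n$, of degree $N:=a_1\cdots a_n$;
\item the only common zero of $x_0,u_1,\ldots,u_n$ is the origin.
\end{enumerate}
\end{dfn}

The \emph{initial seed} is $(x_1,\ldots,x_n)$, for which $a_i=1$ and $\Phi=t-\sum x_i^{p_i}$. For any seed we write $u^a:=\prod u_i^{a_i}$, $N_i:=N/a_i$ and $b_i:=a_i^2/p_i$. Comparing degrees in (iii) gives
\begin{equation}
\label{eq:markov}
\varepsilon+b_1+\cdots+b_n=N.
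\end{equation}

\begin{pro}
\label{pro:mutation}
For each seed and each index $i$ there is a full homogeneous polynomial $F_i$ of degree $N_i$ in $t$ and the $u_j$, $j\neq i$, which is monic in $t$ and has the following properties.
\begin{enumerate}
\item If $g\in B$ is expanded as $\sum_r g_ru_i^r$, with each $g_r$ free of $u_i$, then $F_i^{-r}$ divides $g_r$ for $r<0$.
\item $\Phi|_{u_i=0}$ is a non-zero constant multiple of $F_i^{a_i}$.
\item Replacing $u_i$ by $u_i':=F_i/u_i$ gives a seed, with $a_i'=p_iN_i-a_i$.
\end{enumerate}
This operation, \emph{mutation at $i$}, is an involution.
\end{pro}

\begin{proof}
Take $i=1$. Put $C=\CC[t,u_2^{\pm1},\ldots,u_n^{\pm1}]$ and $B_1=B[(u_2\cdots u_n)^{-1}]$, so that $C[u_1]\subset B_1\subset C[u_1^{\pm1}]$. The homogeneous prime $\fp=C\cap u_1B_1$ is non-zero, as it contains $\Phi|_{u_1=0}$. So the divisor $\{u_1=0\}\subset\Spec B_1$ has centre of codimension at least two on the smooth variety $\Spec C[u_1]$. By Definition~\ref{def:seed}(ii) its discrepancy is $1$. A divisor over a smooth variety whose centre has codimension $c\geq2$ has discrepancy at least $c-1$, with equality only for the blow-up of the centre. Hence $\fp$ has height one, and our divisor is this blow-up.

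Let $F_1\in\CC[t,u_2,\ldots,u_n]$ be an irreducible polynomial generating $\fp$. The order of $\sum g_ru_1^r$ along the blow-up is $\min_r(r+\ord_{F_1}g_r)$. This proves (i), and shows that
\[
B_1=C[u_1,u_1']\cong C[U,U']/(UU'-F_1).
\]
Applying (i) to $x_0=\Phi/u^a$, we find that $F_1^{a_1}$ divides $\Phi|_{u_1=0}$. A homogeneous factor of a full polynomial is full. Therefore $\deg F_1$ is a positive integer, and is an integer multiple of $a_j/p_j$ for each $j\geq2$. By Definition~\ref{def:seed}(i) it is divisible by $N_1$. Since $a_1\deg F_1\leq N$, we obtain $\deg F_1=N_1$ and (ii). We scale $F_1$ to be monic in $t$.

It remains to check that the new tuple is a seed. The element $u_1'$ lies in $B$, and is prime in $B_1$. If $u_j$ divided $u_1'$ for some $j\geq2$, then $F_1|_{u_j=0}$ would lie in $u_jB$ and so be divisible by $F_j$. This is impossible, because $F_j$ involves $u_1$ and the non-zero polynomial $F_1|_{u_j=0}$ does not. Hence $u_1'$ is prime in $B$ and is not associate to any of $u_2,\ldots,u_n$. Its degree is $a_1'/p_1$, and \eqref{eq:markov} gives
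\begin{equation}
\label{eq:vieta}
a_1a_1'=p_1(\varepsilon+b_2+\cdots+b_n)>0.
\end{equation}
Condition (i) of Definition~\ref{def:seed} holds because $a_1'\equiv-a_1$ modulo $p_1N_1$. Condition (ii) follows from the description of $B_1$ and the identity $d\log u_1'=d\log F_1-d\log u_1$.

For condition (iii), write $\Phi=\sum_{r=0}^{p_1N_1}\Phi_ru_1^r$. Then
\[
\Phi'=\Phi\,(u_1')^{a_1'}u_1^{-a_1}=\sum_{r=0}^{p_1N_1}\Phi_rF_1^{r-a_1}(u_1')^{p_1N_1-r}.
\]
This is a polynomial, by (i) applied to $x_0$. Its first and last terms are non-zero constant multiples of $(u_1')^{p_1N_1}$ and $F_1^{a_1'}$, so it is full of degree $a_1'N_1$. For condition (iv), suppose that $x_0,u_1',u_2,\ldots,u_n$ vanish at a point. There $t^{N_1}=F_1=u_1u_1'=0$, and then $\Phi=0$ forces $u_1=0$. Finally $C\cap u_1'B_1=F_1C$, so mutating again recovers $u_1$.
\end{proof}

We index seeds by words $s$ in the letters $1,\ldots,n$ in which consecutive letters differ. These are the vertices of the $n$-regular tree. The empty word gives the initial seed, and $si$ gives the mutation of $s$ at $i$.

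\begin{lem}
\label{lem:growth}
Let $s$ be a word of length $r\geq1$ with last letter $k$. Then $b_k>b_i$ and $a_i'>a_i$ for all $i\neq k$. Moreover $b_k\geq r^2/(n^2\max p_i)$.
\end{lem}

\begin{proof}
Put $S_i=\varepsilon+\sum_{j\neq i}b_j$. By \eqref{eq:vieta}, $a_i'/a_i=S_i/b_i$ and $b_i'=S_i^2/b_i$. In the initial seed $S_i=1-1/p_i\geq b_i$. Whenever $S_i\geq b_i$ we have $b_i'\geq S_i>b_j$ for $j\neq i$, and so $S_j>b_j$ in the mutated seed. The first claim follows by induction. Thus $\sum a_i$ increases at every step after the first, and $\max a_i\geq r/n$.
\end{proof}

Call a real valuation $\nu$ of $\Frac B$ \emph{monomial} if it is monomial in the coordinates $t,u_1,\ldots,u_n$ of a seed. This does not depend on the seed, because the substitution $u_i=F_i/u_i'$ preserves Gauss extensions from the field generated by the other coordinates. Given a seed, $\ini_\nu(g)$ denotes the sum of the terms of least value in the Laurent expansion of $g$.

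\begin{lem}
\label{lem:monomial}
For $v\in\cL$, let $\nu$ be the monomial valuation with the same values on $t,x_1,\ldots,x_n$.
\begin{enumerate}
\item The map $v\mapsto\nu$ is a bijection onto the monomial valuations with $\nu(x_0)=0$.
\item $v(g)=\nu(g)$ for every homogeneous $g\in B$.
\item $\gr_vR$ is spanned by the initial forms of the images of homogeneous elements of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $x_0=(t-\sum x_i^{p_i})/x_1\cdots x_n$, part (i) restates Proposition~\ref{pro:lc_places}. By the same proposition, the kernel $\fp$ of the map $\CC[t^{\pm1},x_1^{\pm1},\ldots,x_n^{\pm1}]\to\Frac(\gr_vR)$ taking each variable to its initial form is a principal prime. It contains $\ini_\nu(x_0)-1$. If (ii) failed for $g$, then $\fp$ would contain the homogeneous element $\ini_\nu(g)$, and so would have a homogeneous generator. As $\ini_\nu(x_0)$ has degree $\varepsilon\neq0$, this would give $1\in\fp$.

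The grading of $B$, taken modulo $\varepsilon\ZZ$, descends to a grading of $R$ by a finite cyclic group. The dual group acts on $R$, and its eigenvectors are the images of homogeneous elements. Since $f$ and the $x_i$ are eigenvectors, Proposition~\ref{pro:lc_places} shows that this action fixes $v$. This proves (iii).
\end{proof}

We identify $v$ with $\nu$ from now on. Each seed $s$ gives coordinates on $\cL$, namely
\[
\ell:=\nu(t)=A_X(\nu),\qquad h_j:=\nu(u_j)/\deg u_j\quad(1\leq j\leq n).
\]
We write $m=m^s:=\min(\ell,h_1,\ldots,h_n)$, and $m_i$ for the same minimum with $h_i$ omitted. Fullness gives $\nu(\Phi)=Nm$ and $\nu(F_i)=N_im_i$. By \eqref{eq:markov}, the equation $\nu(x_0)=0$ which defines $\cL$ becomes
\begin{equation}
\label{eq:sphere}
\sum_{j=1}^n b_j(h_j-m)=\varepsilon m,
\end{equation}
and mutation at $i$ changes only the coordinate $h_i$, by the rule
\begin{equation}
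\label{eq:reflect}
a_i'(h_i'-m_i)=-a_i(h_i-m_i).
\end{equation}
In particular $m\geq0$, with equality only for multiples of $\ord_D$. By \eqref{eq:sphere} the functions $\ell-m,h_1-m,\ldots,h_n-m$ on $\cL$ are restrictions of linear coordinates, and they identify $\cL$ with the boundary of an orthant.

\begin{dfn}
The facets of this orthant are denoted by
\[
\Delta_s:=\{\ell=m\},\qquad\Omega_{s,i}:=\{h_i=m\}.
\]
The \emph{vertex} $v_j^s$ is the point with $\ell=1$, $h_j=1+\varepsilon/b_j$, and $h_i=1$ for $i\neq j$. The $n$ vertices of $s$ span the simplicial cone $\Delta_s$.
\end{dfn}

\begin{lem}
\label{lem:subdivision}
Let $s'$ be the mutation of $s$ at $i$.
\begin{enumerate}
\item $\Omega_{s,i}=\Delta_{s'}\cup\bigcup_{j\neq i}\Omega_{s',j}$, and on this set $m^{s'}=m_i\geq m^s$. The change of coordinates is linear on each of the $n$ pieces.
\item If $m^{s'}(\nu)<m^s(\nu)$, then $m(\nu)$ decreases strictly along every path in the tree which begins $s,s'$ and does not backtrack.
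\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:reflect}, $\Omega_{s,i}=\{h_i\leq m_i\}=\{h_i'\geq m_i\}$. This is the set on which $m^{s'}$ is attained by a coordinate other than $h_i'$, and $m_i$ is linear on each piece. This proves (i). In (ii) we must have $h_i'<m_i$. So in the seed $s'$ we have $h_j>m_j=m^{s'}$ for every $j\neq i$, and mutation at $j$ decreases $m$ again by \eqref{eq:reflect}.
\end{proof}

By (i), if a word begins with $si$ then its cone $\Delta$ is linearly embedded in $\Omega_{s,i}$. Likewise $\Omega_{s,i}$ is linearly embedded in the space $\RR^{n+1}$ of Proposition~\ref{pro:lc_places}.

\begin{eg}
Let $n=3$ and $p_1=p_2=p_3=4$. Equation \eqref{eq:markov} reads
\[
a_1^2+a_2^2+a_3^2+1=4a_1a_2a_3,
\]
and the words $1$, $12$, $123$ give the solutions $(3,1,1)$, $(3,11,1)$, $(3,11,131)$. The first mutation replaces $x_1$ by $u_1'=x_0x_2x_3+x_1^3$. The new vertex takes the values $\frac16,\frac14,\frac14,\frac56$ on $x_1,x_2,x_3,u_1'$.
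\end{eg}

\section{Classification of Koll\'ar Valuations}
\label{sec:classification}

We can now describe the Koll\'ar locus.

\begin{thm}
\label{thm:classification}
A non-zero lc place $\nu$ of $(X,D)$ is a Koll\'ar valuation if and only if $\nu\in\Delta_s$ for some word $s$. In that case $\gr_\nu R$ is the normalisation $G_\nu$ of
\[
\CC[t,u_1,\ldots,u_n]/(\ini_\nu(\Phi)-u^a).
\]
\end{thm}

\begin{rem}
\label{rem:toric}
In the interior of $\Delta_s$ the form $\ini_\nu(\Phi)$ is a multiple of $t^N$. There $G_\nu$ is toric, and is spanned by the monomials $t^{e_0}u^e$ for which the vector $e+(e_0/N)a$ has non-negative entries.
\end{rem}

We treat the two implications separately.

\begin{pro}
\label{pro:simplices}
Every non-zero $\nu\in\Delta_s$ is a Koll\'ar valuation, and $\gr_\nu R=G_\nu$.
\end{pro}

\begin{proof}
We first prove finite generation. Put $P=\ini_\nu(\Phi)-u^a$. As $\ell=m$, this polynomial contains $t^N$, so it is not divisible by a variable. Its Newton polytope is a pyramid with apex $u^a$ over a base in the hyperplane of degree $N$. The edge from $u^a$ to $t^N$ is primitive, because the $a_i$ are coprime. A lattice pyramid with a primitive edge through its apex is integrally indecomposable \cite[Theorem~4.2]{Gao}, so $P$ is irreducible.

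By Lemma~\ref{lem:monomial}(ii), the kernel of the map $\CC[t,u_1,\ldots,u_n]\to\gr_\nu R$ given by initial forms is a prime with no non-zero homogeneous element. It therefore has height at most one, and so it equals $(P)$. It follows that the $\ini_\nu(u_j)$ are algebraically independent, and that $\ini_\nu(t)$ has degree $N$ over the field they generate. On the other hand $\CC(X)$ is generated over $\CC(u):=\CC(u_1,\ldots,u_n)$ by $t$, which satisfies the equation $\Phi=u^a$ of degree $N$. By the fundamental inequality for extensions of valuations, $\nu$ is the only extension to $\CC(X)$ of its restriction to $\CC(u)$, and $\Frac(\gr_\nu R)=\Frac G_\nu$.

By Definition~\ref{def:seed}(iv), $R$ is finite over $\CC[u]$. So the characteristic polynomial of $g\in R$ has coefficients $c_1,\ldots,c_N\in\CC[u]$. By uniqueness of the extension all conjugates of $g$ have the same value, whence $\nu(c_r)\geq r\nu(g)$. Thus $\ini_\nu(g)$ is integral over the polynomial ring $\gr_\nu\CC[u]$, and
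\begin{equation}
\label{eq:sandwich}
\CC[t,u_1,\ldots,u_n]/(P)\subset\gr_\nu R\subset G_\nu.
\end{equation}
In particular $\gr_\nu R$ is finitely generated.

Suppose next that $\nu$ is rational, and so proportional to some $\ord_E$. Choose positive integers $d_j$ such that $d:=d_j\nu(u_j)$ is independent of $j$, and let $\fa=(u_1^{d_1},\ldots,u_n^{d_n})$. If $\nu'\in\cL$ has $\nu'(t)=\ell=\nu(t)$, then
\[
\sum a_j\nu'(u_j)=N\,m(\nu')\leq N\ell=\sum a_j\nu(u_j).
\]
Hence $\nu'(\fa)\leq d$, with equality only if $\nu'=\nu$. Consider the pair $(X,(1-\delta)D+\fa^{\delta\ell/d})$ on a log resolution which extracts $E$. The log discrepancy of a divisor $E'$ is
\[
A_{X,D}(E')+\delta\bigl(\ord_{E'}(f)-(\ell/d)\ord_{E'}(\fa)\bigr).
\]
For small rational $\delta>0$ this vanishes for $E'=E$ and is positive for every other divisor on the resolution. By Theorem~\ref{thm:components}, $\nu$ is a Koll\'ar valuation.

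For general $\nu$, Theorem~\ref{thm:perturb} identifies $\gr_\nu R$ with the graded ring of a nearby rational point of $\Delta_s$. So $\gr_\nu R$ is klt. It is then normal, and equals $G_\nu$ by \eqref{eq:sandwich}.
\end{proof}

For the converse we need a fact about mutations in two variables. Its proof compares the lengths of two edges of a Newton polygon with their heights, as in the treatment of Kronecker subquivers in \cite[\S4]{Prince18}.

\begin{lem}
\label{lem:kronecker}
Let $K$ be a field, and let $H_1\in K[u_2]$ and $H_2\in K[u_1]$ have non-zero constant terms and degrees $n_1,n_2\geq1$. Let $\psi\in K[u_1^{\pm1},u_2^{\pm1}]$ be non-zero, and suppose that $H_i^d$ divides the coefficient of $u_i^{-d}$ in $\psi$ for $i=1,2$ and all $d>0$. If $\alpha,\beta>0$ satisfy
\[
n_2\alpha^2+n_1\beta^2\leq n_1n_2\alpha\beta,
\]
then $\psi$ contains a monomial $u_1^{e_1}u_2^{e_2}$ with $\alpha e_1+\beta e_2\geq0$.
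\end{lem}

\begin{proof}
Let $-d_i$ be the least exponent of $u_i$ in $\psi$. There is a monomial with $e_1=-d_1$ and $e_2\geq n_1d_1-d_2$; this follows from divisibility if $d_1>0$ and is trivial otherwise. The same holds with the indices exchanged. If the conclusion fails, then one of the $d_i$ is positive and
\[
(n_1\beta-\alpha)d_1<\beta d_2,\qquad(n_2\alpha-\beta)d_2<\alpha d_1.
\]
By the hypothesis on $\alpha$ and $\beta$, the two brackets are positive and their product is at least $\alpha\beta$. So both $d_i$ are positive, and multiplying the inequalities gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $\nu\in\cL$ be centred at $o$ and lie in no $\Delta_s$. Thus $0<m<\ell$ in every seed. By Proposition~\ref{pro:simplices}, it remains to show that $\nu$ is not a Koll\'ar valuation. By Lemmas~\ref{lem:domination} and~\ref{lem:monomial} it suffices to find, for any finite set of non-zero homogeneous $g\in B$, a point $\nu'\neq\nu$ of $\cL$ such that
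\begin{equation}
\label{eq:goal}
\nu'(t)=\ell\quad\text{and}\quad\nu'(g)\geq\nu(g)\text{ for all $g$ in the set.}
\end{equation}

In two of the three cases below $\nu'$ is found as follows. Fix a seed, and for $\lambda\geq m$ let $\nu_\lambda\in\cL$ be obtained from $\nu$ by changing the coordinate $\ell$ to $\lambda$. The function $\lambda\mapsto\nu_\lambda(g)$ is concave and piecewise affine. Let $\tau_g$ be the affine function which agrees with it just to the left of $\ell$. If $\tau_g(0)\geq0$ for all $g$, then $\nu'=(\ell/\lambda)\nu_\lambda$ satisfies \eqref{eq:goal} for $\lambda$ slightly less than $\ell$, since
\[
\nu'(g)=\nu(g)+(\ell/\lambda-1)\tau_g(0).
\]
Note also that if an affine function $\tau$ agrees with $\nu_\lambda(g)$ near some $\lambda_0\in(m,\ell)$, then concavity gives
\begin{equation}
\label{eq:tangent}
\tau_g(z)\geq\tau(z)\quad\text{for all }z\leq\lambda_0.
\end{equation}

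Now start at the initial seed. As long as $m$ is attained by a single coordinate $h_i$, mutate at $i$. By \eqref{eq:reflect} this increases $m$ to $m_i$ and makes $h_i'>m_i$, so the next letter is not $i$. We obtain words $s_0,s_1,\ldots$, with $s_r$ of length $r$, and a strictly increasing sequence $m^{(r)}:=m^{s_r}(\nu)$ bounded by $\ell$.

\proofsection{The sequence stops}
In the last seed $m$ is attained by at least two of the $h_j$. Form $\nu_\lambda$ in this seed, and put $v=\nu_m\in\Delta_s$. The polynomial $\ini_v(\Phi)-u^a$ contains pure powers of two different $u_j$. So its restriction to $t=0$ is not divisible by any $u_j$, and the locus $t=u_1\cdots u_n=0$ has codimension two in $\Spec G_v$.

Let $r$ be the least exponent of $t$ in $\ini_v(g)\in\CC[t,u_1^{\pm1},\ldots,u_n^{\pm1}]$. The function $\ini_v(g)/t^r$ on $\Spec G_v$ is regular where $t\neq0$ and where $u_1\cdots u_n\neq0$. By normality it lies in $G_v=\gr_vR$, so its value $v(g)-rm$ is non-negative. Just to the right of $m$, the function $\nu_\lambda(g)$ agrees with $\tau(\lambda)=v(g)+r(\lambda-m)$. Hence $\tau_g(0)\geq\tau(0)\geq0$ by \eqref{eq:tangent}.

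\proofsection{At least three letters occur infinitely often}
Form $\nu_\lambda$ in the initial seed. By \eqref{eq:reflect} and induction, for $\lambda\geq m^{(r)}$ it has the same coordinates $h_j$ as $\nu$ in the seed $s_r$. Let $r\geq1$ and $s_{r+1}=s_ri$, and use primes for the data of $s_{r+1}$. For $m^{(r)}<\lambda<m^{(r+1)}$ the point $\nu_\lambda$ lies in the interior of $\Delta_{s_{r+1}}$, and
\[
\nu_\lambda(u_i')=N_i\lambda-\nu(u_i),\qquad\nu_\lambda(u_j)=\nu(u_j)>0\quad(j\neq i).
\]
Choose $\lambda_0$ in this interval near which $\nu_\lambda(g)$ agrees with an affine function $\tau$, and a monomial $t^{e_0}(u')^e$ of $\ini_{\nu_{\lambda_0}}(g)$. The monomials of $g$ all have the same degree, while $t^{N'}$ and $(u')^{a'}$ have different degrees. So they remain distinct characters in the toric ring of Remark~\ref{rem:toric}, and the vector $q=e+(e_0/N')a'$ is non-negative. Since $N'\lambda=\nu_\lambda((u')^{a'})$ on our interval,
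\[
\tau(\lambda)=q_i\bigl(N_i\lambda-\nu(u_i)\bigr)+\sum_{j\neq i}q_j\nu(u_j).
\]
Put $z_r=\nu(u_i)/N_i=m^{(r)}a_i/(p_iN_i)<m^{(r)}$. Then $\tau_g(z_r)\geq\tau(z_r)\geq0$.

Let $k$ be the last letter of $s_r$. Lemma~\ref{lem:growth} gives $a_i<p_ia_k$, so that
\[
0<z_r<\ell\Big/\prod_{j\neq i,k}a_j.
\]
By the same lemma at least three of the $a_j$ tend to infinity with $r$. Hence $z_r\to0$ and $\tau_g(0)\geq0$.

\proofsection{Two letters eventually alternate}
Say these are $1$ and $2$, and consider only seeds $s_r$ after the alternation has begun. The coordinates $h_3,\ldots,h_n$ do not depend on $r$, and $\{h_1,h_2\}=\{m^{(r)},m^{(r+1)}\}$. Put $\mu=\min(\ell,h_4,\ldots,h_n)$, which exceeds $h_1$ and $h_2$.

Define $\nu'$ by keeping $\ell,h_4,\ldots,h_n$, replacing both $h_1$ and $h_2$ by $\mu$, and replacing $h_3$ by the number $\hat h$ with
\[
b_3(\hat h-\mu)=\varepsilon\mu-\sum_{j\geq4}b_j(h_j-\mu).
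\]
The right hand side is positive, by \eqref{eq:sphere} for $\nu$ and the inequality $\mu>m$. So $\hat h>\mu$ and $\nu'\in\cL$. By \eqref{eq:reflect}, mutation at $1$ or $2$ does not change the coordinates of $\nu'$. We show that $\nu'(g)\geq\nu(g)$ for all non-zero $g\in B$.

Put $c=a_3\cdots a_n$ and $\xi_j=\mu-h_j>0$ for $j=1,2$. Let $\alpha=a_1\xi_1/p_1$ and $\beta=a_2\xi_2/p_2$ be the values of $\nu'-\nu$ on $u_1$ and $u_2$. We first claim that
\begin{equation}
\label{eq:imaginary}
Q:=p_1p_2c\,\alpha\beta-p_1\alpha^2-p_2\beta^2\geq0.
\end{equation}
By \eqref{eq:reflect}, the mutations in our sequence act by $\alpha\mapsto p_2c\beta-\alpha$ and $\beta\mapsto p_1c\alpha-\beta$, so $Q$ does not depend on $r$. We may rewrite it as
\[
Q=(N-b_1-b_2)\xi_1\xi_2+(\xi_1-\xi_2)(b_2\xi_2-b_1\xi_1),
\]
and the first term is positive by \eqref{eq:markov}. If the second is non-negative for some $r$, the claim holds. Otherwise, at each step the product $b_j\xi_j$ for the next letter exceeds that for the letter after it. These products are then bounded, while $|\xi_1-\xi_2|=m^{(r+1)}-m^{(r)}\to0$. So the second term tends to zero, and \eqref{eq:imaginary} follows.

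Fix $r$, and write a tilde for initial forms with respect to $\nu'$. As $\hat h>\mu$, none of $\widetilde\Phi$, $\widetilde F_1$, $\widetilde F_2$ involves $u_3$. By Proposition~\ref{pro:mutation}(ii), $\tilde x_0$ is a constant multiple of $\widetilde F_3^{a_3}/u^a$. Expand $\tilde g$ in powers of $u_3$, choose a non-zero term $\gamma u_3^e$, and put
\[
\psi:=(\gamma u_3^e)^{a_3}\,\tilde x_0^{\,e}.
\]
This does not involve $u_3$. It is a Laurent polynomial, because for $e<0$ Proposition~\ref{pro:mutation}(i) shows that $\widetilde F_3^{-e}$ divides $\gamma$.

For $i=1,2$, initial forms in the seed mutated at $i$ are obtained by the substitution $u_i=\widetilde F_i/u_i'$, which preserves the expansion in powers of $u_3$. The same argument therefore shows that $\psi$ is a Laurent polynomial in these two seeds. So $\psi$ satisfies the divisibility conditions of Lemma~\ref{lem:kronecker}, with $K=\CC(t,u_4,\ldots,u_n)$ and $H_i=\widetilde F_i$. By fullness and the choice of $\mu$, the $H_i$ have non-zero constant terms and degrees $n_1=p_2c$ and $n_2=p_1c$. The inequality required in the lemma is \eqref{eq:imaginary}.

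Let $\eta$ be the monomial valuation whose weights in our seed are those of $\nu$ minus those of $\nu'$. It is trivial on $K$, and takes the values $-\alpha$ and $-\beta$ on $u_1$ and $u_2$. Lemma~\ref{lem:kronecker} gives $\eta(\psi)\leq0$. Since $\widetilde\Phi$ contains the pure powers of $u_1$ and $u_2$, we have $\nu(\tilde x_0)=\nu(x_0)=0$, and so $\eta(\tilde x_0)=0$. Hence $\eta(\gamma u_3^e)\leq0$, and
\[
\nu(g)\leq\nu(\gamma u_3^e)=\nu'(g)+\eta(\gamma u_3^e)\leq\nu'(g).
\]
This proves \eqref{eq:goal} in the last case.
\end{proof}

\section{Local Closedness}
\label{sec:closedness}

We now apply the classification to the conjecture of Liu and Xu.

\begin{thm}
\label{thm:not_closed}
There is a $\QQ$-complement $D'$ such that $o$ is the only lc centre of $(X,D')$ and $\DKV(X,D')=\DKV(X,D)$. For either pair, every triangulation of the dual complex has an open simplex $C$ of dimension $n-1$ such that $\DKV\cap C$ is not a union of fewer than $n-1$ locally closed sets. In particular $\DKV\cap C$ is neither open nor locally closed in $C$.
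\end{thm}

Write $T=\DKV(X,D)$. By Theorem~\ref{thm:classification} it is the union of the simplices $\Delta_s\cap\{\ell=1\}$. Let $T_d$ be the union of their faces of dimension at most $d$. We regard all these sets as subsets of $\RR^{n+1}$, using the initial seed.

\begin{lem}
\label{lem:bounded}
The function $\nu\mapsto\nu(\fm)$ is bounded away from zero on $T$.
\end{lem}

\begin{proof}
Let $\nu\in\Delta_s$, let $s_r$ be a proper prefix of $s$ of length $r$, and let $i$ be the next letter. Then $\nu\in\Omega_{s_r,i}$, and \eqref{eq:sphere} gives $(m_i-m)\sum_{j\neq i}b_j\leq\varepsilon m$. So passing from $s_r$ to $s_ri$ multiplies $m$ by at most $1+\varepsilon/\sum_{j\neq i}b_j$. By Lemma~\ref{lem:growth} this is $1+O(r^{-2})$, uniformly in $s$. As $m^s(\nu)=\ell=1$, the value of $m$ in the initial seed is bounded away from zero. Finally $\nu(x_j)\geq m/p_j$ in that seed.
\end{proof}

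\begin{lem}
\label{lem:vertices}
$T_0$ is not contained in finitely many linear subspaces of dimension at most $n-1$.
\end{lem}

\begin{proof}
Let $s$ be a non-empty word with last letter $k$, and let $J$ be a set of letters containing $k$. Let $L_{s,J}$ be the span of the $v_j^s$ with $j\in J$, which has dimension $|J|$.

Write $s=s^-k$. For $i\notin J$ the function $h_i-\ell$ is linear on the $n$-dimensional cone $\Omega_{s^-,k}$, and these functions cut out $L_{s,J}$ in its span. If $s'$ extends $s$ by letters of $J$, then the vertices $v_j^{s'}$ with $j\in J$ lie in this cone and satisfy the same equations. Hence $L_{s',J}=L_{s,J}$.

We show by induction on $|J|$ that $T_0\cap L_{s,J}$ is not contained in finitely many proper subspaces of $L_{s,J}$. The case $|J|=n$ gives the lemma, and the case $|J|=1$ is clear. Otherwise choose $i\in J\setminus\{k\}$ and put $s_r=s(ik)^r$. Each $L_{s_r,J\setminus\{i\}}$ is a hyperplane in $L_{s,J}$. By induction, it must belong to any finite collection of proper subspaces covering $T_0\cap L_{s,J}$. It meets the plane $L_{s,\{i,k\}}$ in the line spanned by $v_k^{s_r}$. By \eqref{eq:reflect} and Lemma~\ref{lem:subdivision}(ii), this vertex lies in $\Delta_{s'}$ for no proper prefix $s'$ of $s_r$. So the lines are distinct, and there are infinitely many hyperplanes.
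\end{proof}

\begin{lem}
\label{lem:limits}
For $0\leq d\leq n-3$, every point of $T_d$ is a limit of points of $\overline{T_{d+1}}\setminus T$.
\end{lem}

\begin{proof}
Let $v$ lie in a face of $\Delta_s$ spanned by $d+1$ vertices. There are two letters $i,j$ with $h_i=h_j=\ell$ on this face. Extend $s$ by $i$ and $j$ alternately, to get words $s_1,s_2,\ldots$. By \eqref{eq:reflect} the face belongs to every $\Delta_{s_r}$. Let $v_r$ be the vertex of $s_r$ indexed by its last letter, and let $v_\infty$ be a limit point of the $v_r$ in the compact set $\cD(X,D)$. For $0<\delta<1$ the point
\[
\nu:=(1-\delta)v+\delta v_\infty
\]
is a limit of points $(1-\delta)v+\delta v_r$ of $T_{d+1}$, and it tends to $v$ as $\delta\to0$. It suffices to show that $\nu\notin T$.

Suppose that $\nu\in\Delta_{s'}$, and consider the path in the tree which starts at $s'$ and eventually follows the $s_r$. At its start $m(\nu)$ takes the largest possible value $\ell=1$. The cones $\Omega$ are closed, so Lemma~\ref{lem:subdivision}(i) shows that $m^{s_r}(\nu)$ is non-decreasing in $r$. By Lemma~\ref{lem:subdivision}(ii), $m(\nu)=1$ along the whole path. For large $r$, \eqref{eq:reflect} then gives $h_i(\nu)=h_j(\nu)=1$ in the seed $s_r$.

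For $k\neq i,j$ we have $h_k(v_r)=1$, and so $h_k(\nu)-1=(1-\delta)(h_k(v)-1)$. Equation \eqref{eq:sphere}, applied to $v$ and to $\nu$, now gives $(1-\delta)\varepsilon=\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not_closed}]
Let $M$ be a large integer, and put
\[
f_2:=f(x_1+x_2^M,x_2,\ldots,x_n),\qquad D_2:=\{f_2=0\},\qquad D':=\tfrac12(D+D_2).
\]
The pair $(X,D_2)$ is isomorphic to $(X,D)$, and restricting to the $(x_1,x_2)$-plane shows that the germs $D$ and $D_2$ differ. So $(X,D')$ is lc, its lc places are the common lc places of $D$ and $D_2$, and it has no lc centre other than $o$. Since $f_2-f\in\fm^M$, Lemma~\ref{lem:bounded} gives $\nu(f_2)\geq1=A_X(\nu)$ for all $\nu\in\overline T$. Hence
\[
\overline T\subset\cD(X,D')\subset\cD(X,D),
\]
which proves the first statement.

Let $\cD$ be either dual complex. We claim that if an open set $W\subset\cD$ meets $T_d$, where $0\leq d\leq n-2$, then $T\cap W$ is not a union of fewer than $n-1-d$ locally closed sets. This is trivial for $d=n-2$, and we argue by descending induction. Suppose that $T\cap W=Z_1\cup\cdots\cup Z_r$, with each $Z_q$ locally closed, and that $v\in T_d\cap Z_1$. Shrink $W$ around $v$ so that $Z_1\cap W$ is closed in $W$. By Lemma~\ref{lem:limits} the open set $W\setminus Z_1$ contains a point of $\overline{T_{d+1}}$, and so it meets $T_{d+1}$. Its intersection with $T$ is a union of $r-1$ locally closed sets. Thus $r-1\geq n-2-d$, proving the claim.

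Finally, take a triangulation of $\cD$. Its simplices of dimension at most $n-2$ lie in finitely many linear subspaces of $\RR^{n+1}$ of dimension at most $n-1$. By Lemma~\ref{lem:vertices}, some open simplex $C$ of dimension $n-1$ meets $T_0$. It is open in $\cD$, and the claim with $W=C$ and $d=0$ completes the proof.
\end{proof}

\end{document}
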